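\documentclass[preprint,amsmath,amssymb,nofootinbib]{revtex4-1}
\newcommand{\erfc}{\operatorname{erfc}}
\newcommand{\ierfc}{\operatorname{ierfc}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cA}{{\cal A}}

\begin{document}

\title{Inelastic Majorana Dark Matter up to 70 TeV \\ in the Minimally Extended Left-Right Symmetric Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
We determine the mass range of thermal Majorana dark matter (DM) in the left-right symmetric model extended by a $U(1)_X$ gauge group. An earlier analysis found a narrow window, with the new gauge boson $X$ below about 5.5 TeV. We point out that left-right parity makes the DM coupling to $X$ purely off-diagonal. The $p$-wave annihilation used in that analysis is therefore absent, and an $s$-wave coannihilation takes its place. Including the running of the kinetic mixing, we show that one-loop perturbativity up to the Planck scale is equivalent to an ellipse in the plane of the two $X$ couplings. We then bound the solution of the Boltzmann equation analytically. The relic density, the LHC constraints and gauge perturbativity can be satisfied together for every $X$ mass from 3.2 TeV to 140 TeV, with DM masses up to 70 TeV. The range extends to 100 TeV if the new scalar self-coupling must also stay perturbative. Conversely, resonant freeze-out is impossible above 197 TeV. The non-resonant region, previously found to be excluded, is also open.
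\end{abstract}

\maketitle

\section{Introduction}
\label{sec:1}

In the left-right symmetric model (LRSM) \cite{LR}, parity is an exact symmetry of the Lagrangian, and the chiral structure of the Standard Model (SM) results from its spontaneous breaking. The same breaking generates the right-handed neutrino masses needed for the seesaw mechanism. The minimal model has no cold dark matter (DM) candidate, and one can be supplied by adding $SU(2)_{L,R}$ multiplets \cite{Heeck} or a singlet fermion charged under a new $U(1)_X$ \cite{NHMO}.

Neves, Okada and Okada \cite{NOO} studied the version of the $U(1)_X$ extension in which the DM is a Majorana fermion. They combined the relic density, the LHC dilepton search and the perturbativity of the gauge couplings up to the Planck scale. They obtained a narrow window in which the new gauge boson has a mass $1\lesssim M_X[{\rm TeV}]\lesssim5.5$ and $m_{DM}\simeq M_X/2$. They also concluded that annihilation into $XX$ is excluded for $M_X\geq0.25$ TeV.

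Several of the ingredients that we use are known from other models. A Dirac fermion split by equal Majorana masses has an off-diagonal gauge coupling \cite{TSW,DKOS}, and this has recently been explored for a dark photon below 60 GeV \cite{RSS}. The closest recent work is Ref.~\cite{OR}, which treats resonant coannihilation of such a pair through a multi-TeV $B-L$ boson, with Planck-scale perturbativity imposed. For Dirac DM with $B-L$ charge $1/3$, upper limits of 22--25 TeV on the $Z'$ mass have been derived \cite{DFS,FMP}, and a limit of order 100 TeV on the $B-L$ scale is quoted for arbitrary charge \cite{FM,FMP}. These limits allow large couplings with a Landau pole far below the Planck scale.

In this paper, we keep the model and the three constraints of Ref.~\cite{NOO}, and allow a higher $SU(2)_R$ breaking scale. After correcting the DM coupling and the perturbativity condition, we show that an allowed point exists for every
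\begin{equation}
3.2\ {\rm TeV}\leq M_X\leq140\ {\rm TeV},
\label{main}
\end{equation}
and that resonant freeze-out requires $M_X<197$ TeV. The largest $X$ mass on the resonance is thus fixed within a factor of about 1.4, and it is at least 25 times the upper edge of the earlier window. We know of no earlier demonstration that a $Z'$-portal relic can be this heavy without a Landau pole below the Planck scale. We work with one-loop renormalization group (RG) equations, tree-level cross sections with a resummed $X$ width, and the standard Boltzmann equation for the number density. Within this framework, the two mass bounds follow from explicit inequalities and closed formulas.

In Sec.~\ref{sec:2} we describe the model and its DM states, and in Sec.~\ref{sec:3} we obtain the $X$ boson couplings for general kinetic mixing. Sec.~\ref{sec:4} gives the perturbativity condition and Sec.~\ref{sec:5} the LHC constraints. The relic density and the allowed mass range are derived in Sec.~\ref{sec:6}. We conclude in Sec.~\ref{sec:7}.

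\section{Minimally extended LRSM with inelastic DM}
\label{sec:2}

The gauge group is $SU(3)_c\times SU(2)_L\times SU(2)_R\times U(1)_{B-L}\times U(1)_X$, and the fields are those of Ref.~\cite{NOO}, shown in Table~\ref{tab:1}. It is convenient to replace the two $U(1)$ charges by
\begin{equation}
Q=\frac{Q_{BL}+Q_X}{2},\qquad Q_D=\frac{2Q_X}{a}.
\end{equation}
No field carries both $Q$ and $Q_D$, and the hypercharge is $Q_Y=I_{3R}+Q$.

\begin{table}[t]
\centering
\begin{tabular}{|c||c|c|c||c|c|}
\hline
 & $(SU(3)_c,SU(2)_L,SU(2)_R)$ & $Q_{BL}$ & $Q_X$ & $Q$ & $Q_D$\\
\hline\hline
$Q_L^i,\ Q_R^i$ & $(3,2,1),\ (3,1,2)$ & $1/3$ & 0 & $1/6$ & 0\\
$\Psi_L^i,\ \Psi_R^i$ & $(1,2,1),\ (1,1,2)$ & $-1$ & 0 & $-1/2$ & 0\\
$\Phi$ & $(1,2,2)$ & 0 & 0 & 0 & 0\\
$\Delta_L,\ \Delta_R$ & $(1,3,1),\ (1,1,3)$ & 2 & 0 & 1 & 0\\
\hline
$\phi_X$ & $(1,1,1)$ & $a$ & $-a$ & 0 & $-2$\\
$\zeta_{L,R}$ & $(1,1,1)$ & $-a/2$ & $a/2$ & 0 & 1\\
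\hline
\end{tabular}
\caption{Fields and charges, with $i=1,2,3$ and $a\neq0$.}
\label{tab:1}
\end{table}

The mass and Yukawa terms of the new fermion are
\begin{equation}
-{\cal L}=M\,\overline{\zeta_L}\zeta_R+\frac12Y^\zeta\phi_X\left(\overline{\zeta_L^{\,c}}\zeta_L+\overline{\zeta_R^{\,c}}\zeta_R\right)+{\rm H.c.}
\end{equation}
Left-right parity exchanges $\zeta_L$ and $\zeta_R$, so the two Yukawa couplings are equal and $M$ is real. The phase of $Y^\zeta$ can be absorbed in $\phi_X$. With $\langle\phi_X\rangle=v_X/\sqrt2$, the left-handed spinors $\psi_+=\zeta_L$ and $\psi_-=(\zeta_R)^c$ have the mass matrix
\begin{equation}
\begin{pmatrix}\delta/2&M\\M&\delta/2\end{pmatrix},\qquad\delta=\sqrt2\,Y^\zeta v_X<2M .
\end{equation}
The eigenstates $\zeta_\ell=i(\psi_+-\psi_-)/\sqrt2$ and $\zeta_h=(\psi_++\psi_-)/\sqrt2$ have masses $m_{\ell,h}=M\mp\delta/2$. The lighter one is the DM particle.

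Since $\psi_\pm$ have $Q_D=\pm1$, the current is
\begin{equation}
J_D^\mu=\psi_+^\dagger\bar\sigma^\mu\psi_+-\psi_-^\dagger\bar\sigma^\mu\psi_-
=i\left(\zeta_\ell^\dagger\bar\sigma^\mu\zeta_h-\zeta_h^\dagger\bar\sigma^\mu\zeta_\ell\right).
\label{current}
\end{equation}
It has no diagonal term for any value of $\delta/M$. The coupling $\overline{\zeta_\ell}\gamma^\mu\gamma_5\zeta_\ell X_\mu$ used in Ref.~\cite{NOO} is therefore absent at tree level, and so is the process $\zeta_\ell\zeta_\ell\to X\to f\bar f$. In generic inelastic DM models, the equality of the two Majorana masses is an extra assumption \cite{DKOS,RSS}. Here it follows from the parity that defines the LRSM.

We write the self-coupling of $\phi_X$ as $V\supset\lambda_X|\phi_X|^4$, so that its radial mode $\varphi$ has $m_\varphi^2=2\lambda_Xv_X^2$. As in Ref.~\cite{NOO}, the couplings of $\phi_X$ to the other scalars are taken to be too small to affect DM annihilation. They only serve to keep $\varphi$ in equilibrium with the SM plasma.

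\section{Mass and couplings of the $X$ boson}
\label{sec:3}

Let $B_\mu$ and $C_\mu$ be the $U(1)_{B-L}$ and $U(1)_X$ gauge fields, with kinetic mixing $-\frac12\chi_{mix}B_{\mu\nu}C^{\mu\nu}$ \cite{Holdom}. The Abelian part of the covariant derivative is
\begin{equation}
g_{BL}\frac{Q_{BL}}2B+g_X\frac{Q_X}2C=Q\,\hat B+Q_D\,V,\qquad
\hat B=g_{BL}B,\quad V=\frac a4\left(g_XC-g_{BL}B\right).
\end{equation}
The kinetic terms become $-\frac14\left(\cK_{BB}\hat B_{\mu\nu}^2+2\cK_{BV}\hat B_{\mu\nu}V^{\mu\nu}+\cK_{VV}V_{\mu\nu}^2\right)$, where
\begin{equation}
\cK_{BB}=\frac1{g_{BL}^2}+\frac1{g_X^2}+\frac{2\chi_{mix}}{g_{BL}g_X},\quad
\cK_{BV}=\frac4a\left(\frac1{g_X^2}+\frac{\chi_{mix}}{g_{BL}g_X}\right),\quad
\cK_{VV}=\frac{16}{a^2g_X^2}.
\label{Kdef}
\end{equation}

We assume that $\langle\Delta_R^0\rangle=v_R/\sqrt2$ gives all non-SM states of the LRSM masses of order $v_R$, and we neglect corrections of order $M_X^2/M_{Z_R}^2$ and $M_Z^2/M_X^2$. Below $v_R$ we then have $gA_{3R}=\hat B$, where $g=g_L=g_R$. Hence $\hat B$ couples to the hypercharge, and its kinetic coefficient is $1/g_Y^2=1/g^2+\cK_{BB}$. The remaining mixing is removed by $\hat B=g_YY-g_Y^2\cK_{BV}V$ and $V=g_\zeta X$, where $Y_\mu$ is the SM hypercharge field. We obtain
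\begin{equation}
{\cal L}_{int}=-\left(g_fJ_Y^\mu+g_\zeta J_D^\mu\right)X_\mu,\qquad
\frac1{g_\zeta^2}=\cK_{VV}-g_Y^2\cK_{BV}^2,\qquad
g_f=-g_Y^2\cK_{BV}\,g_\zeta ,
\label{couplings}
\end{equation}
where $J_Y^\mu$ is the hypercharge current of the SM fermions and the Higgs doublet. The $X$ boson mass is $M_X=2g_\zeta v_X$. The sign of $g_f$ plays no role, and we quote its modulus.

For $\chi_{mix}=0$, Eq.~(\ref{couplings}) reproduces the values of $g_f$ and $g_\zeta$ in Ref.~\cite{NOO}. Note that $a$ and $\chi_{mix}$ enter only through $\cK$. Once $g_Y$ is fixed, the Abelian sector has just two physical couplings, $g_f$ and $g_\zeta$, which we define at $\mu=M_X$.

\section{The perturbativity condition}
\label{sec:4}

Because $\zeta$ and $\phi_X$ carry both $Q_{BL}$ and $Q_X$, the choice $\chi_{mix}=0$ is not preserved by the RG evolution. This effect was not included in Ref.~\cite{NOO}. It is handled most simply through the kinetic matrix, which runs linearly at one loop \cite{mixRG}:
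\begin{equation}
\frac{d\cK_{ij}}{d\ln\mu}=-\frac{b_{ij}}{8\pi^2},\qquad
b_{BB}=\frac{14}3,\quad b_{BV}=0,\quad b_{VV}=\frac83 .
\end{equation}
Below $v_R$, $\cK_{BB}$ is replaced by $1/g_Y^2$, and $g_Y$ and $g$ run with the SM coefficients $41/6$ and $-19/6$. At the reduced Planck mass, $M_P=2.43\times10^{18}$ GeV, we have
\begin{equation}
\cK_P\equiv\cK_{BB}(M_P)=\frac1{g_Y^2(M_Z)}-\frac1{g^2(M_Z)}-\frac1{8\pi^2}\left(10\ln\frac{v_R}{M_Z}+\frac{14}3\ln\frac{M_P}{v_R}\right).
\end{equation}
This number does not depend on the DM sector. With $e^2=4\pi/128$ and $\sin^2\theta_W=0.23$, it is $2.79$ for $v_R=10^5$ GeV and $2.48$ for $v_R=10^7$ GeV. We take $v_R=10^7$ GeV unless stated otherwise.

A Landau pole occurs when $\cK$ ceases to be positive definite. Since $\cK$ decreases with $\mu$ as a quadratic form, there is no pole below $M_P$ if and only if $\cK_{VV}(M_P)>\cK_{BV}^2/\cK_P$. Using Eq.~(\ref{couplings}), this condition reads
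\begin{equation}
c_\zeta\,g_\zeta^2+c_f\,g_f^2<1,\qquad
c_\zeta=\frac1{3\pi^2}\ln\frac{M_P}{M_X},\qquad
c_f=\frac1{g_Y^4\cK_P}-\frac1{g_Y^2},
\label{ellipse}
\end{equation}
with $g_Y$ evaluated at $M_X$. The coefficients $(c_\zeta,c_f)$ change slowly, from $(1.16,15.4)$ at 3.2 TeV to $(1.03,13.7)$ at 140 TeV.

The ellipse (\ref{ellipse}) differs from the condition of Ref.~\cite{NOO} in two ways. First, it is more restrictive at large $a$. For $\chi_{mix}(v_R)=0$ and $z=1/g_X^2(v_R)$, it becomes
\begin{equation}
\frac{a^2}{48\pi^2}\ln\frac{M_P}{v_R}<z\left(1-\frac z{\cK_P}\right)\leq\frac{\cK_P}4 .
\end{equation}
With the inputs of Ref.~\cite{NOO} ($v_R=10^5$ GeV and no running below $v_R$, so that $\cK_P=3.64$), this gives $|a|<3.74$ in place of $5.28$.

Second, there is no lower bound on $g_f$. The earlier lower bound came from imposing $g_X\leq4\pi$ at $\chi_{mix}=0$, whereas matter couples to $C_\mu$ only through $ag_X$. Moreover, Eq.~(\ref{Kdef}) shows that $g_f\to0$ is reached at $\chi_{mix}=-g_{BL}/g_X$, with $a$, $g_{BL}$ and $g_X$ all of order one.

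The quartic coupling can reach a pole before the gauge couplings do \cite{RT}, so we also give a sufficient condition for its perturbativity. We have $Y^\zeta\sim10^{-5}$ in the resonant case below, and we neglect it together with the scalar portal couplings. The RG equation is then \cite{Basso}
\begin{equation}
16\pi^2\frac{d\lambda_X}{d\ln\mu}=20\lambda_X^2-48g_D^2\lambda_X+96g_D^4,\qquad g_D^2=(\cK^{-1})_{VV}.
\end{equation}
Suppose that
\begin{equation}
4c_\zeta\,g_\zeta^2+c_f\,g_f^2\leq1 .
\label{small}
\end{equation}
Since $\cK_{BB}\geq\cK_P$, this implies $1/g_D^2\geq4c_\zeta-\ln(\mu/M_X)/(3\pi^2)\geq3c_\zeta$. The variable $\tau=\int g_D^2\,d\ln\mu/(16\pi^2)$ therefore grows by at most $\frac3{16}\ln\frac43=0.0539$ between $M_X$ and $M_P$. We also have $d\ln g_D^2/d\tau\geq16/3$, and the matching at $v_R$ only increases $g_D$. The ratio $\rho=\lambda_X/g_D^2$ cannot cross zero from above, and it obeys
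\begin{equation}
\frac{d\rho}{d\tau}\leq20\rho^2-\frac{160}3\rho+96,\qquad
\int_{0.1}^{7}\frac{d\rho}{20\rho^2-\frac{160}3\rho+96}=0.0544 .
\end{equation}
Starting from $\rho=0.1$, that is $m_\varphi^2=0.05M_X^2$, we thus have $\rho<7$ up to $M_P$. For $M_X\leq100$ TeV this gives $0<\lambda_X<2.3$ at all scales.

\section{LHC constraints}
\label{sec:5}

The SM fermions have $\sum N_cQ_Y^2=10$, and the Higgs doublet adds the equivalent of $1/4$. For $\delta\ll M$, the partial widths of the $X$ boson are
\begin{equation}
\Gamma(X\to{\rm SM})=\frac{41g_f^2}{96\pi}M_X,\qquad
\Gamma(X\to\zeta_\ell\zeta_h)=\frac{g_\zeta^2}{8\pi}\,\beta\left(1-\frac{\beta^2}3\right)M_X,
\label{widths}
\end{equation}
where $\beta=\sqrt{1-4M^2/s}$ is evaluated at $s=M_X^2$. The couplings to SM fermions are those of Ref.~\cite{NOO}, so we can use its interpretation of the ATLAS dilepton search \cite{ATLAS}, which covers 0.25--6 TeV. According to that analysis, $g_f=0.0342$ is allowed for $M_X\geq3.19$ TeV if $X$ decays only to SM particles. Smaller couplings and additional decay modes reduce the signal. A sufficient condition is therefore
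\begin{equation}
g_f\leq0.034\qquad{\rm for}\quad3.2\ {\rm TeV}\leq M_X\leq6\ {\rm TeV}.
\label{LHC}
\end{equation}

The upper edge of the window in Ref.~\cite{NOO} is the mass at which the LHC limit on $g_f$ meets the largest perturbative value. It does not exclude a heavier $X$ boson, whose viability is decided by the relic density. Above 6 TeV only contact-interaction limits remain. All our resonant solutions have $M_X/g_f>280$ TeV, far beyond those limits.

For the non-resonant solutions we will take $g_f=10^{-5}$ and $M_X\geq0.25$ TeV. Scaling the $Z$ production cross section of about 60 nb by the squared ratio of the couplings gives $10^{-2}$ fb, even before the suppression due to the larger mass. At most of order one $X$ boson would have been produced in Run-2.

\section{Cosmological constraint}
\label{sec:6}

With the current (\ref{current}), the relevant processes are (i) $\zeta_\ell\zeta_h\to X\to{\rm SM}$ and (ii) $\zeta_\ell\zeta_\ell,\,\zeta_h\zeta_h\to XX$ together with $\zeta_\ell\zeta_h\to X\varphi$. We consider $\delta\ll M$, so that $m_{DM}\simeq M$. The total yield $Y$ of the two states obeys \cite{GS,EG}
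\begin{equation}
\frac{dY}{dx}=-\frac{\Lambda^2}{Y_{obs}}\frac{S(x)}{x^2}\left(Y^2-Y_{EQ}^2\right),\qquad
Y_{EQ}=\frac{45\,x^2\bar K}{\pi^4g_*},
\label{Boltz}
\end{equation}
with $Y=Y_{EQ}$ at early times. Here $x=M/T$, $S=\langle\sigma_{eff}v_{rel}\rangle$, and $\bar K=[m_\ell^2K_2(m_\ell/T)+m_h^2K_2(m_h/T)]/(2M^2)$, with $K_n$ the modified Bessel functions.

We use the inputs of Ref.~\cite{NOO}: $g_*=106.75$, a present entropy density of $2890\,{\rm cm}^{-3}$, and $\rho_c/h^2=1.05\times10^{-5}\,{\rm GeV\,cm}^{-3}$. The observed value $\Omega_{DM}h^2=0.12$ \cite{Planck} then corresponds to $MY_{obs}=4.36\times10^{-10}$ GeV, and
\begin{equation}
\Lambda^2=\frac{2\pi\sqrt{90g_*}}{45}\,M_P\,MY_{obs}=(120.4\ {\rm TeV})^2 .
\end{equation}

An elementary comparison argument replaces the usual freeze-out approximation. Define
\begin{equation}
y(x)=\frac{Y_{EQ}(x)}{Y_{obs}},\qquad J(x)=\int_x^\infty\frac{S(x')}{x'^2}\,dx' .
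\end{equation}
Then, for every choice of $x$,
\begin{equation}
\frac1{1/y(x)+\Lambda^2J(x)}\ \leq\ \frac{\Omega_{DM}h^2}{0.12}\ \leq\ y(x)\coth\left[y(x)\Lambda^2J(x)\right].
\label{sandwich}
\end{equation}
To see this, note that $Y\geq Y_{EQ}$, because $Y_{EQ}$ is decreasing. Dropping $Y_{EQ}^2$ in Eq.~(\ref{Boltz}) and integrating $d(1/Y)/dx'$ from $x$ gives the left inequality. For the right inequality, replace $Y_{EQ}(x')$ by the larger constant $Y_{EQ}(x)$ for $x'>x$, and start from $Y=+\infty$. Both changes increase $Y$, and the modified equation is solved by the hyperbolic cotangent.

We first consider the process (i). Let $E=\sqrt s/(2M)$ and $r=M_X^2/(4M^2)$, and define
\begin{equation}
u=\beta\left(1-\frac{\beta^2}3\right),\qquad
\beta_R^2=1-\frac1r,\qquad
\gamma=\frac{41g_f^2}{96\pi r},\qquad
\kappa=\frac{g_\zeta^2}{8\pi r}.
\end{equation}
Near threshold, the energy dependence of the width must be kept \cite{Duch}. By Eq.~(\ref{widths}), the imaginary part of the $X$ self-energy is $rs(\gamma+\kappa u)$, while $s-M_X^2=rs(\beta^2-\beta_R^2)$. Up to terms of order $\delta^2/M^2$, the Breit-Wigner cross section is thus
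\begin{equation}
\sigma(s)=\frac{3\pi}{s\beta^2}\,\cA,\qquad
\cA=\frac{4\gamma\kappa u}{(\beta^2-\beta_R^2)^2+(\gamma+\kappa u)^2}\leq1 ,
\label{BW}
\end{equation}
and its thermal average \cite{EG} is
\begin{equation}
S(x)=\frac{3\pi x}{M^2\bar K^2}\int_1^\infty dE\,E^2K_1(2xE)\,\cA .
\end{equation}

The function $z^2K_2(z)$ is convex for $z>2$. It is also log-concave, with logarithmic derivative $-K_1/K_2\in(-1,0)$. Hence $K_2(x)\leq\bar K\leq K_2(x)\cosh(x\delta/2M)$, and
\begin{equation}
S_0(x)\,{\rm sech}^2(x\delta/2M)\leq S(x)\leq S_0(x),
\label{split}
\end{equation}
where $S_0$ is the value at $\delta=0$. Write $K_n(z)=\sqrt{\pi/2z}\,e^{-z}\hat K_n(z)$. The function $\hat K_1$ is decreasing, and $1\leq\hat K_1\leq\hat K_2\leq1+\frac{15}{8z}+\frac{105}{128z^2}\leq e^{15/8z}$. In terms of $q=\sqrt{2(E-1)}$, we find
\begin{equation}
S_0=\frac{3\sqrt\pi\,x^{3/2}}{M^2}\int_0^\infty q\,dq\,E^{3/2}e^{-xq^2}\cA\,R,\qquad
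1-\frac{15}{4x}\leq R\equiv\frac{\hat K_1(2xE)}{\hat K_2(x)^2}\leq1 .
\label{S0}
\end{equation}
In particular, using $R\leq1$ and integrating over $x'$,
\begin{equation}
J(x)\leq\frac{3\pi}{M^2}\int_0^\infty dq\,E^{3/2}\erfc(q\sqrt x)\,\cA .
\label{Jup}
\end{equation}

To show that heavy DM is viable, we need a lower bound on $J$. We choose $x=36$ and set
\begin{equation}
p=6q,\quad G=36\gamma,\quad k=6\kappa,\quad t=36\beta_R^2,\qquad D(p)=(p^2-t)^2+(G+kp)^2 .
\end{equation}
We restrict ourselves to parameters with
\begin{equation}
t-\frac{k^2}2\leq3\left(\frac{Gk}4\right)^{2/3},
\label{mono}
\end{equation}
which ensures that $D$ is increasing for $p>0$. Since $u\leq\beta\leq q$, the denominator of $\cA$ is then at most $D(p)/36^2$. For the numerator, the inequality of arithmetic and geometric means gives
\begin{equation}
\frac{E^{3/2}u}q=\sqrt{\frac{E(E+1)}2}\ \frac{2E^2+1}{3E^2}\geq E^{1/12}\geq1 .
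\end{equation}
Therefore $E^{3/2}\cA\geq4Gkp/D(p)$.

We insert this inequality and the lower bound on $R$ into Eq.~(\ref{S0}). The resulting lower bound on $S_0$ never exceeds $18\pi Gk/[M^2D(0)]$. Since $\int_0^\infty dx\,x^{-2}\tanh^2(x\delta/2M)\leq\delta/M$, the splitting in Eq.~(\ref{split}) reduces its integral by at most this constant times $\delta/M$. Integrating over $x'$, we obtain
\begin{equation}
J(36)\geq\frac\pi{2M^2}\left[\int_0^\infty dp\,w(p)\frac{4Gkp}{D(p)}-\frac{36Gk}{t^2+G^2}\frac\delta M\right],\qquad
w(p)=\erfc p-\frac5{24}\,p\ierfc p ,
\label{Jlow}
\end{equation}
where $\ierfc p=e^{-p^2}/\sqrt\pi-p\erfc p$.

The weight $w$ is positive, and it is convex because $w''=\frac{43}{12\sqrt\pi}\,pe^{-p^2}+\frac5{12}\erfc p$. Its tangent at $p=1/4$ is $0.9793-1.0950\,p$, so that $w(p)\geq1.1\,(c-p)$ with $c=0.89$. The integral in Eq.~(\ref{Jlow}) is thus at least
\begin{equation}
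P=4.4\,Gk\int_0^c\frac{p(c-p)}{D(p)}\,dp=4.4\,Gk\,(T_1+T_2),\qquad
T_j={\rm Re}\,\frac{i\,p_j(c-p_j)\ln(1-c/p_j)}{(2p_j+ik)(G+kp_j)} .
\label{P}
\end{equation}
Here $p_{1,2}$ are the roots of $p^2-t+i(G+kp)$, and the second equality follows by partial fractions.

Table~\ref{tab:2} evaluates these formulas at two points, both of which satisfy Eq.~(\ref{mono}). At both points $\Omega_{DM}h^2<0.12$ and the perturbativity condition (\ref{ellipse}) holds. Point A also satisfies Eq.~(\ref{small}). The last two rows show that both points can be realized with $\chi_{mix}(v_R)=0$, and that they meet the criterion of Ref.~\cite{NOO} that the couplings stay below $4\pi$.

\begin{table}[t]
\centering
\begin{tabular}{|c||c|c|}
\hline
 & A & B\\
\hline\hline
$M_X$ [TeV] & 100 & 140\\
$(G,\,k,\,t)$ & $(0.0195,\,0.05,\,0.0119)$ & $(0.0572,\,0.18,\,0.0636)$\\
\hline
$M$ [TeV] & 49.99 & 69.94\\
$(g_\zeta,\,g_f)$ & $(0.458,\,0.0631)$ & $(0.869,\,0.108)$\\
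\hline
$p_1$ & $0.13-0.10\,i$ & $0.26-0.20\,i$\\
$p_2$ & $-0.13+0.05\,i$ & $-0.26+0.02\,i$\\
$(T_1,\,T_2)$ & $(32.029,\,-5.448)$ & $(6.126,\,-0.920)$\\
$P$ & 0.1140 & 0.2358\\
$\Lambda^2J(36)$ & $>1.03$ & $>1.09$\\
$y(36)$ & 0.033 & 0.046\\
$\Omega_{DM}h^2$ & $<0.117$ & $<0.111$\\
\hline
$(c_\zeta g_\zeta^2,\,c_fg_f^2)$ & $(0.218,\,0.055)$ & $(0.778,\,0.161)$\\
$(a,\,g_{BL},\,g_X)$ at $v_R$ & $(0.84,\,0.51,\,2.18)$ & $(2.78,\,0.54,\,1.27)$\\
$g_{max}(M_P)$ & 2.4 & 4.0\\
\hline
\end{tabular}
\caption{Two benchmark points, defined by the first two rows and $\delta=5\times10^{-6}M_X$. In the last row, $1/g_{max}^2$ is the smallest eigenvalue of the kinetic matrix for the original fields $(g_{BL}B,\,g_XC)$.}
\label{tab:2}
\end{table}

We now extend these points to all lower masses. For $\omega\leq1$, rescale
\begin{equation}
\left(M_X,\,M,\,\delta,\,g_\zeta^2,\,g_f^2\right)\to\omega\left(M_X,\,M,\,\delta,\,g_\zeta^2,\,g_f^2\right),
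\label{scale}
\end{equation}
starting from point A for $3.2\leq M_X[{\rm TeV}]\leq100$ and from point B for $100<M_X[{\rm TeV}]\leq140$. The numerator of $\cA$ is multiplied by $\omega^2$, and its denominator does not increase. Hence $J\propto\cA/M^2$ does not decrease, while $y$ decreases. By Eq.~(\ref{sandwich}), $\Omega_{DM}h^2<0.12$ continues to hold. The left-hand sides of Eqs.~(\ref{ellipse}) and (\ref{small}) decrease, because $c_\zeta$ and $c_f$ vary only logarithmically. Finally, $g_f<0.016$ for $M_X\leq6$ TeV, so Eq.~(\ref{LHC}) is satisfied.

Next we lower $M$ to $M_X/4$ at fixed $M_X$, $\delta$ and couplings. There $\beta_R^2=3/4$, so $\cA\leq64\gamma\kappa q$ for $\beta^2\leq1/2$, and we use $\cA\leq1$ elsewhere. Eq.~(\ref{Jup}) gives $\Lambda^2J(25)<10^{-3}$, while $1/y(25)<0.06$. The left inequality of Eq.~(\ref{sandwich}) then yields $\Omega_{DM}h^2>1$. By continuity, some intermediate DM mass gives exactly $\Omega_{DM}h^2=0.12$.

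This establishes the range (\ref{main}), and $\lambda_X$ is also perturbative for $M_X\leq100$ TeV. For the choice $v_R=10^5$ GeV of Ref.~\cite{NOO}, the ellipse is larger, and the same argument applies as long as $M_X\ll M_{Z_R}$.

We next show that the process (i) cannot reach much higher masses. We change the variable in Eq.~(\ref{Jup}) from $q$ to $u$. Since $du/d\beta=E^{-2}$, $dq/d\beta=\beta E^3/q$ and $\beta/q\leq E^{-1/2}$, we have $E^{3/2}dq/du\leq E^6\leq e^{3q^2}$. Because $e^{z^2}\erfc z$ is decreasing, $e^{3q^2}\erfc(\sqrt{28}\,q)\leq\erfc(5q)\leq\erfc(5u)$. Thus
\begin{equation}
J(28)\leq\frac{3\pi}{M^2}\int_0^{2/3}du\,\erfc(5u)\,\cA .
\label{J28}
\end{equation}
Setting $\cA=1$ here gives the unitarity limit \cite{GK} for this partial wave, $M<125$ TeV. The Breit-Wigner form gives a stronger result.

Since $0\leq d(u^2)/d(\beta^2)\leq1$, there is a real $t_0$ such that $|\beta^2-\beta_R^2|\geq|u^2-t_0|$ for all $\beta$. Explicitly, $t_0=u(\beta_R)^2$ if $\beta_R^2\geq0$, and $t_0=\beta_R^2$ otherwise. The roots of $u^2-t_0+i(\gamma+\kappa u)$ sum to $-i\kappa$, so we may write them as $\alpha-ib$ and $-\alpha+i(b-\kappa)$ with $\alpha>0$. Their product gives $\gamma=\alpha(2b-\kappa)$, and hence $b>\kappa/2$. Therefore
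\begin{equation}
\cA\leq\frac{\kappa(2b-\kappa)}{(u-\alpha)^2+b^2}\cdot\frac{4\alpha u}{(u+\alpha)^2+(b-\kappa)^2}\leq\frac{\kappa(2b-\kappa)}{(u-\alpha)^2+b^2},
\end{equation}
and
\begin{equation}
\int\cA^2\,du\leq\frac{\pi\kappa^2(2b-\kappa)^2}{2b^3}\leq\frac{16\pi}{27}\kappa ,
\end{equation}
where the maximum is attained at $b=3\kappa/2$.

We apply the Cauchy-Schwarz inequality to Eq.~(\ref{J28}), using $\int_0^\infty\erfc^2(5u)\,du=(2-\sqrt2)/(5\sqrt\pi)$. This gives $J(28)\leq1.32\,g_\zeta/(MM_X)$. Since $1/y(28)<0.74\,{\rm TeV}/M$, Eq.~(\ref{sandwich}) shows that $\Omega_{DM}h^2\leq0.12$ requires
\begin{equation}
\left(M-0.74\ {\rm TeV}\right)M_X<g_\zeta\,(139\ {\rm TeV})^2 .
\label{upper}
\end{equation}
This holds for any $g_f$ and any distance from the resonance. Eq.~(\ref{ellipse}) gives $g_\zeta<c_\zeta^{-1/2}$, which is $0.992$ at $M_X=197$ TeV and grows only logarithmically with $M_X$. We conclude that $\min(M_X,2M)<197$ TeV. On the resonance, the largest allowed masses therefore satisfy
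\begin{equation}
140\ {\rm TeV}\leq M_X^{max}<197\ {\rm TeV},\qquad 70\ {\rm TeV}\lesssim m_{DM}^{max}<99\ {\rm TeV}.
\end{equation}

Let us now turn to the process (ii), the secluded mechanism \cite{PRV}. Here we use the tree-level $s$-wave approximation, as in Ref.~\cite{NOO}, and add the $X\varphi$ channel \cite{Bell}:
\begin{equation}
S=\frac{g_\zeta^4\,F}{32\pi M^2},\qquad
F=\frac{(1-\epsilon)^{3/2}}{(1-\epsilon/2)^2}+\frac{\bar\lambda^{1/2}(\bar\lambda+3\epsilon)}{(1-\epsilon/4)^2}.
\end{equation}
In this formula $\epsilon=M_X^2/M^2$, and $\bar\lambda$ is the K\"all\'en function of $(1,\,M_X^2/4M^2,\,m_\varphi^2/4M^2)$. For the ratio $M=3M_X$ used in Ref.~\cite{NOO} and $m_\varphi^2=0.05M_X^2$, we have $F=2.25$.

We apply Eq.~(\ref{sandwich}) with $J=S/x$, taking $x=25$ on the left and $x=31$ on the right. For $0.75\leq M[{\rm TeV}]\leq2.6$, the observed density is obtained with $23<\Lambda^2S<32$, that is
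\begin{equation}
g_\zeta^2=(0.80\mbox{--}0.94)\,M_X[{\rm TeV}] .
\end{equation}
This lies inside the ellipse (\ref{ellipse}) for $0.25\leq M_X[{\rm TeV}]\leq0.85$ and small $g_f$. The exclusion in Ref.~\cite{NOO} relied on the lower bound on $g_f$, which we have seen to be absent. For $g_f=10^{-5}$ there is no LHC constraint, yet the $X$ decay rate exceeds the Hubble rate at freeze-out by more than five orders of magnitude. The non-resonant region is thus allowed by the same three constraints.

We close this section with two comments. First, $\delta\geq16$ MeV along the families (\ref{scale}), so tree-level scattering off nuclei is kinematically forbidden. The heavier state decays with \cite{IKS}
\begin{equation}
\Gamma(\zeta_h\to\zeta_\ell\,e^+e^-)\simeq\frac{(g_fg_\zeta\cos^2\theta_W)^2\,\delta^5}{60\pi^3M_X^4}.
\end{equation}
Its lifetime is below $3\times10^8$ s, so the process (i) gives no signal at recombination or today. The decay produces no nucleons, and it releases an energy per entropy of at most $\delta\,Y_{obs}/2<5\times10^{-15}$ GeV. The nucleosynthesis limits on electromagnetic injection are of order $10^{-14}$ GeV or weaker \cite{BBN}. In the secluded case one may take $\delta=10^{-3}M$, which gives a lifetime of order one second or less.

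Second, Eq.~(\ref{Boltz}) assumes kinetic equilibrium, which can fail near a resonance \cite{Duch,Binder}. At points A and B, the condition (\ref{mono}) makes the non-relativistic $\sigma v_{rel}$ a decreasing function of velocity, so a colder distribution does not lower it. We have not treated kinetic decoupling beyond this observation.

\section{Conclusions}
\label{sec:7}

We have re-examined Majorana DM in the $U(1)_X$ extension of the LRSM. Left-right parity forces the two Majorana masses to be equal, so the $X$ boson couples the DM particle only to its heavier partner. With the running of the kinetic mixing included, one-loop perturbativity up to the Planck scale is equivalent to the ellipse (\ref{ellipse}). This condition is independent of the $U(1)_X$ charge and puts no lower bound on the coupling to SM fermions.

Resonant $s$-wave coannihilation reproduces the observed relic density, consistently with the LHC results and gauge perturbativity, for every $M_X$ between 3.2 TeV and 140 TeV. The DM mass reaches 70 TeV, more than half of the unitarity limit. Up to $M_X=100$ TeV, the self-coupling of $\phi_X$ can also remain positive and perturbative. The necessary condition (\ref{upper}) excludes resonant freeze-out above 197 TeV. A non-resonant region with $M_X$ below 1 TeV is open as well.

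We have not closed the gap between 140 TeV and 197 TeV. The heaviest solutions require $2M$ and $M_X$ to agree at the level of $10^{-3}$ or better. Higher-order corrections, the variation of $g_*$ and kinetic decoupling will shift the end points. The perturbativity of the LRSM scalar couplings, which are independent parameters, has not been examined. Most of the allowed mass range lies beyond the kinematic reach of the High-Luminosity LHC, so a null result there would not exclude thermal DM in this model.

\end{document}
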